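# A short computation of the universal deformation ring in the Borel case

Claude

*Autonomous unpublished manuscript*

*Abstract*

Mézard computed the universal deformation ring of a non-split upper triangular representation $\bar\rho$ over $\mathbf F_p$ on a quotient $G$ of the Galois group of $\mathbf Q$ that arises in Iwasawa theory. We give an elementary proof of her theorem. One averaging identity shows that every deformation to $G$ is triangular, and the relations of the ring are then found by multiplying $2\times2$ matrices. We also recover her comparison with the full deformation ring, and her extension to free pro-$p$-extensions with one hypothesis removed.

*Résumé*

Nous donnons une preuve élémentaire du théorème de Mézard sur l'anneau de déformation universel dans le cas de Borel. Une moyenne montre que les déformations considérées sont toutes triangulaires, et les relations de l'anneau s'obtiennent par un produit de matrices $2\times2$. Nous retrouvons aussi la comparaison avec l'anneau complet et, sous une hypothèse de moins, le cas des pro-$p$-extensions libres.

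## 1. *Introduction*

Fix an odd prime $p$ and a continuous representation $\bar\rho:\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q)\to\mathrm{Gl}_2(\mathbf F_p)$. Suppose that $\bar\rho$ is upper triangular and non-split, and that the ratio of its diagonal characters has order greater than $2$. Its deformations unramified outside a finite set $S$ are representations of a group $G_S$, an extension of a finite abelian group by a pro-$p$-group $P_S$. By Mazur's theory [Ma] they are classified by a ring $R_{G_S}$, whose equations are hard to find in general.

Boston ([Bo1] subsection 9.3) proposed to pass to a quotient $G$ of $G_S$ built from the Iwasawa module $X_\infty$ of a cyclotomic $\mathbf Z_p$-extension. Mézard ([Me] theorem 7.2.1) computed the resulting ring from the relations $r_1,\dots,r_\ell$ of $P_S$. It is $R_G=\mathbf Z_p[[Y_1,\dots,Y_{d'}]]/I$, where $I$ is generated by the series

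$$\prod_{i=1}^{u}(1+Y_i)^{a_i^j}-1,\qquad f_n^j(T)+\sum_{i=u+1}^{v}f_i^j(T)\,Y_i\qquad(1\le j\le \ell).$$

Here $T=\frac{1+Y_{d'-1}}{1+Y_{d'}}-1$ and $f_i^j(T)=a_i^j+\sum_{k\ge1}b_{i,k}^jT^k$. The coefficients are exponents in the commutator expansion of $r_j$.

Her proof first finds the images of the generators, by a case analysis of the action of complex conjugation and of the other elements of order prime to $p$. It then obtains a presentation of $X_\infty$ from Fox derivatives. This step uses Lyndon's exact sequence, results of Nguyen Quang Do [Ng] and Jannsen [Ja], and the weak Leopoldt conjecture. Tanaka [Ta] has treated imaginary quadratic base fields, and he presents the Iwasawa module by the same means. The related paper [BM] studies obstructions for $G_S$ itself.

We prove Mézard's theorem (theorem 6.2.1 below) without presenting $X_\infty$. The case analysis is replaced by one identity (lemma 4.1), and the homological part by one commutator of triangular matrices (lemma 6.1.1). The only arithmetic input is that $P_S$ is finitely presented. The existence of $R_G$ is proved along the way.

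Several ingredients are borrowed. The use of a subgroup of order prime to $p$, of generators adapted to it, and of the images of relations is Boston's method [Bo1], [Bo2]. The generators and the normalization in section 5 are those of [Me]. Isolating a matrix entry by an idempotent is a familiar device for residually reducible representations ([BC] chapter 1). It is also well known that triangular deformations factor through metabelian Galois groups (see for instance [SW]), and lemma 4.1 is a converse to this. Finally, the fact that triangular matrices record what are now called Fox derivatives goes back to Magnus [Mag].

Section 7 deduces the two complements given in [Me], namely the comparison with $R_{G_S}$ and the case of a larger free pro-$p$-extension. It also corrects a side statement of [Me]: the number $d'$ of variables can exceed $\dim H^1(G,Ad\bar\rho)$ by one.

## 2. *Notations*

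Homomorphisms are continuous and subgroups are closed. We put
$$N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \bar\rho=\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix},\qquad \psi=\chi_1\chi_2^{-1},$$
and we assume
$$\mathrm{Id}+N\in\mathrm{Im}\,\bar\rho,\qquad \psi^2\ne1 .$$
These are the conditions "$\mathrm{Im}\,\bar\rho$ not diagonal" and "$\chi_1\neq\pm\chi_2$" of [Me]. We do not need $\bar\rho$ to be odd or ramified at $p$.

Let $K$ be the field cut out by $\bar\rho$, and $F$ the field cut out by $\chi_1\oplus\chi_2$. Let $S$ be a finite set of places of $\mathbf Q$ containing $p$, $\infty$ and the primes ramified in $K$. We write $K_S$ for the maximal pro-$p$-extension of $F$ unramified outside $S$, and $F_\infty$ for the cyclotomic $\mathbf Z_p$-extension of $F$. Set

$$G_S=\mathrm{Gal}(K_S/\mathbf Q),\quad P_S=\mathrm{Gal}(K_S/F),\quad H=\mathrm{Gal}(K_S/F_\infty),\quad \Gamma=P_S/H,$$
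$$G=G_S/[H,H],\qquad P=P_S/[H,H],\qquad X_\infty=H/[H,H].$$

The pro-$p$-group $P_S$ is finitely presented ([Ko] chapter 11). The group $\bar\rho(P_S)$ is generated by $\mathrm{Id}+N$ and has order $p$. Since $F_\infty$ is abelian over $\mathbf Q$ and $K$ is not, we have $\bar\rho(H)=\bar\rho(P_S)$.

The Schur–Zassenhaus theorem, applied to the preimage under $\bar\rho$ of the diagonal matrices, gives a subgroup $A$ such that $G_S=P_S\rtimes A$ and $\bar\rho(A)$ is diagonal. Then $G=P\rtimes A$. The group $A$ is abelian of exponent dividing $p-1$, and it acts trivially on $\Gamma$. We regard its characters as taking values in $\mu_{p-1}\subset\mathbf Z_p^*$, where distinct elements differ by a unit. We put $\rho_0(a)=\mathrm{diag}(\chi_1(a),\chi_2(a))$ for $a\in A$. An element $s\in P$ has *type* $\chi$ if $asa^{-1}=s^{\chi(a)}$ for all $a\in A$.

The letter $R$ denotes a complete noetherian local ring with maximal ideal $\mathfrak m$ and residue field $\mathbf F_p$. A *deformation* is a lift of $\bar\rho$ to $\mathrm{Gl}_2(R)$, taken up to conjugation by matrices congruent to $\mathrm{Id}$ modulo $\mathfrak m$. A lift to $G$ is the same thing as a lift $\rho$ to $G_S$ with $\rho(H)$ abelian. We shall use the abelian group
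$$D=\{\alpha(\mathrm{Id}+zN):\ \alpha\in1+\mathfrak m,\ z\in R\},$$
which is normalized by the invertible upper triangular matrices.

## 3. *Strategy*

We show that a suitably conjugated lift to $G$ sends $H$ into $D$ (section 4). Its values on well chosen generators then depend on $d'$ elements of $\mathfrak m$ (section 5). Conversely, matrices of this shape automatically make the image of $H$ abelian. So the only conditions on the $d'$ parameters are the relations of $P_S$, and these are evaluated directly in $D$ (section 6).

## 4. *A preliminary computation*

**Lemma 4.1** *Let $\rho:G_S\to\mathrm{Gl}_2(R)$ be a lift of $\bar\rho$ with $\rho|_A=\rho_0$. Let $L$ be a normal subgroup of $G_S$ containing an element $x$ with $\bar\rho(x)=\mathrm{Id}+N$. If $\rho(L)$ is abelian, then $\rho(L)\subset R\,\mathrm{Id}+RN$ and $\rho$ is upper triangular.*

PROOF: Conjugation by $\rho_0(a)$ fixes the diagonal entries of a matrix, and multiplies the upper right and lower left entries by $\psi(a)$ and $\psi(a)^{-1}$. Since $\psi$ and $\psi^2$ are non-trivial,
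$$\frac1{|A|}\sum_{a\in A}\psi(a)^{-1}\rho(axa^{-1})=bN,$$
where $b$, the upper right entry of $\rho(x)$, is a unit. Hence $N$ lies in the $R$-span $E$ of $\rho(L)$. The elements of $E$ commute with one another, so $E$ lies in the centralizer $R\,\mathrm{Id}+RN$ of $N$.

For $g\in G_S$, the matrix $\rho(g)N\rho(g)^{-1}$ lies in $E$ and has trace zero. As $p$ is odd, it is a multiple of $N$. Thus $\rho(g)$ preserves the image of $N$, which is the first coordinate line. ∎

## 5. *Images of the generators*

5.1. *Special generators.* We use the same letter for an element of $P_S$ and for its image in $P$.

**Definition 5.1.1** A system of generators $s_1,\dots,s_n,\gamma$ of $P_S$ is *special* if the $s_i$ lie in $H$, the element $\gamma$ maps to a generator of $\Gamma$, and there are integers $0\le u\le v<n$ such that, in $P$:

- $s_1,\dots,s_u$ and $\gamma$ have type $1$;
- $s_{u+1},\dots,s_v$ and $s_n$ have type $\psi$;
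- $s_{v+1},\dots,s_{n-1}$ have types other than $1$ and $\psi$;
- $\bar\rho(s_n)=\mathrm{Id}+N$, and the other generators lie in $\mathrm{Ker}\,\bar\rho$.

These are the systems of [Me] subsection 5.2, where $u$ and $v$ are written $u_{X_\infty}$ and $v_{X_\infty}$.

**Lemma 5.1.2** *There is a minimal system of generators of $P_S$ which is special.*

PROOF: Let $\bar X$ be the image of $X_\infty$ in the common Frattini quotient of $P$ and $P_S$. The upper right entry of $\bar\rho$ is a non-zero linear form on $\bar X$, and it vanishes on every eigenspace of $A$ except that of $\psi$. Choose an eigenbasis of $\bar X$ on which this form takes the values $0,\dots,0,1$. The $\mathbf Z_p[A]$-module $X_\infty$ is the direct sum of its eigenspaces, so this basis lifts to eigenvectors $s_1,\dots,s_n$.

Since $H^1(A,X_\infty)=0$, a generator of $\Gamma$ lifts to an element $\gamma\in P$ fixed by $A$. It lies in $\mathrm{Ker}\,\bar\rho$ because $\psi\ne1$. Lift all these elements to $P_S$, order them by type, and apply Burnside's basis theorem. ∎

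From now on we fix any special system, and we put $d'=v+2$.

5.2. *Choice of representatives.* A lift $\rho$ is *normalized* if $\rho|_A=\rho_0$ and the upper right entry of $\rho(s_n)$ is $1$.

**Lemma 5.2.1** *Each deformation of $\bar\rho$ to $G_S$, and hence each deformation to $G$, contains exactly one normalized lift.*

PROOF: Given a lift $\rho$, the matrix $B=|A|^{-1}\sum_a\rho_0(a)\rho(a)^{-1}$ is congruent to $\mathrm{Id}$ and satisfies $B\rho(a)B^{-1}=\rho_0(a)$ for $a\in A$. After conjugating by $B$, let $b\in1+\mathfrak m$ be the upper right entry of $\rho(s_n)$, and conjugate by $\mathrm{diag}(b^{-1},1)$. The result is normalized.

A matrix conjugating one normalized lift to another commutes with $\rho_0(A)$, so it is diagonal. It preserves the entry $1$, so it is scalar. ∎

5.3. *The matrices.*

**Proposition 5.3.1** *For each normalized lift $\rho:G\to\mathrm{Gl}_2(R)$ there are unique $y_1,\dots,y_{d'}\in\mathfrak m$ such that*

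$$\rho(\gamma)=\begin{pmatrix}1+y_{d'-1}&0\\0&1+y_{d'}\end{pmatrix},\qquad
\rho(s_i)=\begin{cases}(1+y_i)\,\mathrm{Id}&1\le i\le u,\\ \mathrm{Id}+y_iN&u<i\le v,\\ \mathrm{Id}&v<i<n,\\ \mathrm{Id}+N&i=n.\end{cases}\tag{1}$$

PROOF: By lemma 4.1 with $L=H$, each $\rho(s_i)$ lies in $D$. The image of an element of type $1$ commutes with $\rho_0(A)$ and is therefore diagonal. This settles $\gamma$ and $s_1,\dots,s_u$.

If $s_i$ has type $\chi\ne1$ and $\rho(s_i)=\alpha(\mathrm{Id}+zN)$, then
$$\alpha(\mathrm{Id}+\psi(a)zN)=\alpha^{\chi(a)}(\mathrm{Id}+\chi(a)zN)\qquad(a\in A).$$
Hence $\alpha=1$, and $z=0$ unless $\chi=\psi$. Finally $z\in\mathfrak m$ for $i<n$, and $z=1$ for $i=n$. ∎

## 6. *Determination of the universal deformation ring*

6.1. *Images of the relations.* Let $\Phi$ be the free pro-$p$-group on the letters $s_1,\dots,s_n,\gamma$, in this order. Let $r_1,\dots,r_\ell$ generate the kernel of $\Phi\to P_S$ as a normal subgroup. We write $[x,y]=x^{-1}yxy^{-1}$ and $[x,y,z]=[[x,y],z]$, and so on.

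For $m\geq2$, the $m$-th quotient of the lower central series of $\Phi$ is spanned over $\mathbf Z_p$ by the commutators $[x_1,\dots,x_m]$ of letters with $x_1<x_2$. So, as in [Me] subsection 7.1, we can write $r_j$ as a convergent product of $\mathbf Z_p$-powers of the letters and of these commutators. The exponent of the letter $\gamma$ is $0$, since $r_j$ is trivial in $\Gamma$. Let $a_i^j$ be the exponent of $s_i$, and $b_{i,k}^j$ that of $[s_i,\gamma,\dots,\gamma]$, where $\gamma$ occurs $k$ times. Put
$$f_i^j(T)=a_i^j+\sum_{k\ge1}b_{i,k}^jT^k\in\mathbf Z_p[[T]].$$

The upper triangular matrices with diagonal entries in $1+\mathfrak m$ form a pro-$p$-group. Any choice of such matrices as images of the letters thus defines a homomorphism on $\Phi$.

**Lemma 6.1.1** *Let $\theta:\Phi\to\mathrm{Gl}_2(R)$ be given by $\theta(s_i)=\alpha_i(\mathrm{Id}+z_iN)\in D$ and $\theta(\gamma)=\mathrm{diag}(\lambda,\mu)$, with $\lambda,\mu\in1+\mathfrak m$. Put $t=\lambda/\mu-1$. Then*
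$$\theta(r_j)=\Big(\prod_{i=1}^n\alpha_i^{a_i^j}\Big)\Big(\mathrm{Id}+\sum_{i=1}^nf_i^j(t)\,z_i\,N\Big).$$

PROOF: We have $[\alpha(\mathrm{Id}+zN),\theta(\gamma)]=\mathrm{Id}+tzN$. So the commutator $[s_i,\gamma,\dots,\gamma]$ with $k$ letters $\gamma$ maps to $\mathrm{Id}+t^kz_iN$. Any other commutator in the product begins with some $s_i$ and contains a later letter $s_{i'}$. At that letter one takes the commutator of two elements of the abelian group $D$, so the image is $\mathrm{Id}$. Multiplying the factors in $D$ gives the formula. ∎

6.2. *The ring.*

**Theorem 6.2.1** (Mézard) *The deformations of $\bar\rho$ to $G$ have the universal ring*
$$R_G=\mathbf Z_p[[Y_1,\dots,Y_{d'}]]/I,$$
*where $I$ is generated, for $1\le j\le\ell$, by*
$$\prod_{i=1}^{u}(1+Y_i)^{a_i^j}-1$$
*and*
$$a_n^j+\sum_{k\ge1}b_{n,k}^jT^k+\sum_{i=u+1}^{v}\Big(a_i^j+\sum_{k\ge1}b_{i,k}^jT^k\Big)Y_i,\qquad T=\frac{1+Y_{d'-1}}{1+Y_{d'}}-1 .$$
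*The universal deformation $\rho_G$ is given by $\rho_0$ on $A$, and by* (1) *with $y_i=Y_i$ on the generators.*

PROOF: By lemma 5.2.1 and proposition 5.3.1, a deformation over $R$ is determined by a point $y\in\mathfrak m^{d'}$, functorially in $R$. We must show that the points which occur are exactly the zeros of $I$.

For any $y\in\mathfrak m^{d'}$, the formulas (1) define a homomorphism $\theta$ on $\Phi$. By lemma 6.1.1, $\theta$ factors through $P_S$ if and only if $y$ is a zero of $I$. So this condition is necessary.

Suppose that it holds. The group $H$ is the normal closure of the $s_i$ in $P_S$, because the quotient by this closure is procyclic and maps onto $\Gamma\cong\mathbf Z_p$. Hence $\theta(H)\subset D$ is abelian, and $\theta$ factors through $P$. Comparing (1) with the types of the generators shows that
$$\theta(asa^{-1})=\rho_0(a)\theta(s)\rho_0(a)^{-1}\qquad(a\in A)$$
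for each generator $s$, and hence for all $s\in P$. So $\theta$ and $\rho_0$ together define a homomorphism on $G=P\rtimes A$. It is a normalized lift of $\bar\rho$ with parameters $y$. ∎

**Remark 6.2.2** If the $r_j$ are expanded with the commutator $xyx^{-1}y^{-1}$, as in [Me] lemma 7.1.3, then $t$ becomes $-t$ in lemma 6.1.1. The substitution $T\mapsto-T$ is an automorphism of $\mathbf Z_p[[Y_1,\dots,Y_{d'}]]=\mathbf Z_p[[Y_1,\dots,Y_v,T,Y_{d'}]]$. So the displayed presentation of $R_G$ holds with either convention.

## 7. *Complements and an example*

7.1. *Free pro-$p$-extensions.* Let $F'_\infty$ be a Galois extension of $\mathbf Q$ with $F_\infty\subset F'_\infty\subset K_S$. Assume that $\Gamma'=\mathrm{Gal}(F'_\infty/F)$ is a free pro-$p$-group, and that $F'_\infty$ and $K$ are linearly disjoint over $F$. Put $H'=\mathrm{Gal}(K_S/F'_\infty)$ and $G'=G_S/[H',H']$, so that $G$ is a quotient of $G'$.

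The coinvariants $(\Gamma'^{ab})_A$ are a direct summand of $\Gamma'^{ab}$, hence torsion-free. They are also the Galois group of an abelian extension of $\mathbf Q$, and they map onto $\Gamma$. By the Kronecker–Weber theorem,
$$(\Gamma'^{ab})_A=\Gamma.\tag{2}$$

**Proposition 7.1.1** *Every lift of $\bar\rho$ to $G'$ factors through $G$. Hence $R_{G'}=R_G$.*

PROOF: We may take the lift $\rho$ to be normalized. Linear disjointness allows us to apply lemma 4.1 with $L=H'$. Thus $\rho$ is upper triangular, and the ratio of its diagonal entries is a character of $G_S$ trivial on $H'$. Its restriction to $P_S$ factors through $(\Gamma'^{ab})_A$, so by (2) it is trivial on $H$. Therefore $\rho(H)\subset D$ is abelian. ∎

This contains the version of the theorem in [Me] subsection 7.3. The generators used there have types in $G'$ and the residual images of definition 5.1.1. Some of them, including $s_n$, lie in $H'$, and the others map to a basis of $\Gamma'$. By (2), exactly one of the latter has type $1$; call it $\gamma$. The rest lie in $H$, because $A$ acts trivially on $\Gamma$. After renumbering we have a special system, and theorem 6.2.1 applies.

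It remains to see that the variable attached to a basis element $s_i\ne\gamma$ does not occur in the relations. As $\Gamma'$ is free, there is a homomorphism $\Gamma'\to\mathrm{Gl}_2(\mathbf Z_p[[T]])$ sending $\gamma$ to $\mathrm{diag}(1+T,1)$, $s_i$ to $\mathrm{Id}+N$, and the rest of the basis to $\mathrm{Id}$. Its pull-back to $\Phi$ kills every $r_j$, so lemma 6.1.1 gives $f_i^j=0$, as required.

The additional hypothesis $w_\Gamma=v_\Gamma$ of [Me], which excludes basis elements of type $\psi^{-1}$, has not been used.

7.2. *Comparison of $R_{G_S}$ and $R_G$.* The group $G_S$ has a finitely generated open pro-$p$-subgroup, and only scalars commute with $\bar\rho$. Under these two conditions a universal deformation ring $R_{G_S}$ exists ([Ma] subsection 1.2, [Ra] theorem 1.1). Let $\rho_S$ be the normalized universal lift. The following statement contains [Me] theorem 7.4.1.

**Theorem 7.2.1** *The natural map $\varphi:R_{G_S}\to R_G$ sends each entry of $\rho_S(g)$ to the corresponding entry of $\rho_G(g)$, for all $g\in G_S$. It is surjective. Its kernel is generated by the lower left entries of $\rho_S(s_1),\dots,\rho_S(s_n),\rho_S(\gamma)$, together with the differences of the two diagonal entries of each $\rho_S(s_i)$.*

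PROOF: The lifts $\varphi\circ\rho_S$ and $\rho_G$ are normalized and define the same deformation, so they are equal. By (1), the image of $\varphi$ contains every $Y_i$, so $\varphi$ is onto. By (1) again, the ideal $J$ generated by the listed elements lies in $\mathrm{Ker}\,\varphi$.

Modulo $J$, the lift $\rho_S$ is upper triangular and sends the $s_i$, hence $H$, into $D$. So it factors through $G$. By universality the projection $R_{G_S}\to R_{G_S}/J$ factors through $\varphi$, whence $\mathrm{Ker}\,\varphi\subset J$. ∎

7.3. *The number of variables.* The integer $d'=v+2$ counts the variables in (1), as it does in the construction of [Me] subsection 5.2. The introduction of [Me] also identifies it with $\dim H^1(G,Ad\bar\rho)$, the dimension of the tangent space of $R_G/pR_G$. This needs a qualification.

Take a minimal special system, so that $p$ divides every $a_i^j$. Modulo $p$ and terms of degree at least $2$, the first family of generators of $I$ vanishes and the second reduces to the $b_{n,1}^jT$. Hence
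$$\dim H^1(G,Ad\bar\rho)=\begin{cases}d'&\text{if }p\mid b_{n,1}^j\text{ for all }j,\\ d'-1&\text{otherwise.}\end{cases}$$

The second case does occur. A variable is in fact eliminated for this reason in [Me] subsection 8.2, and here is an explicit example. Take $p=5$ and $S=\{2,5,\infty\}$. Let $\bar\rho=\begin{pmatrix}\omega&*\\0&1\end{pmatrix}$ be given by the Kummer class of $2$, where $\omega$ is the cyclotomic character modulo $5$. Then $\bar\rho$ is odd, $F=\mathbf Q(\mu_5)$, and $K=F(2^{1/5})$ is ramified over $F$ at $2$ and at $5$.

Let $\tau\in G$ generate an inertia group at $2$, and let $\sigma$ be a Frobenius element, so that $\sigma\tau\sigma^{-1}=\tau^2$. We have $\tau\in X_\infty$ and $\bar\rho(\tau)\ne\mathrm{Id}$. For a normalized lift $\rho$ to $\mathbf F_5[\epsilon]/(\epsilon^2)$, it follows that $\rho(\tau)=\alpha(\mathrm{Id}+zN)$ with $z$ a unit. The relation then forces the ratio of the diagonal entries of $\rho(\sigma)$ to be $2$.

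On the other hand this ratio is $2(1+t)^e$, where $t$ is the value of $T$ and $\sigma$ acts as $\gamma^e$ on the $\mathbf Z_5$-extension of $\mathbf Q$. Since $2^4\not\equiv1\bmod 25$, the exponent $e$ is a unit, and so $t=0$. Thus $T$ vanishes on the tangent space, which has dimension $d'-1$.
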